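# A short proof of universality for hierarchical coalescence, using a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggionato, Roberto and Toninelli proved that the rescaled domain length of a one-dimensional hierarchical coalescence process with double and triple merges has a universal limit. We give a short, self-contained proof. We run one epoch on a finite ring of independent domains, where the circumference is constant and an explicit function of the number of points is a martingale. Averaging over rotations turns these two facts into an exact formula for the interval law in every epoch, and the limit follows by rescaling. We also reprove and extend the companion theorem on the leftmost point.

## 1. Introduction

### The model

A configuration is a locally finite set $\xi\subset\mathbb R$. Its *domains* are the intervals between consecutive points. Fix
$$1=d_1<d_2<\cdots,\qquad d_{n+1}\le 2d_n,\qquad d_n\to\infty .$$
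In epoch $n$, a domain of length $x$ erases its left endpoint at rate $\lambda^{(n)}_\ell(x)$, its right endpoint at rate $\lambda^{(n)}_r(x)$, and both at rate $\lambda^{(n)}_a(x)$. The rates are finite, nonnegative and measurable. Their sum $\lambda^{(n)}(x)$ is positive exactly when $x\in[d_n,d_{n+1})$, and such a domain is called *active*. Each epoch runs for infinite time. The points that are never erased, called *survivors*, form the initial configuration of the next epoch.

We assume throughout that, for some $q\in[0,1]$,
$$\lambda_a^{(n)}=q\,\lambda^{(n)}\qquad\text{for all }n. \tag{1}$$

A *renewal process with interval law $\mu$* means a process of one of three types.

* **Right renewal.** There is a leftmost point, with an arbitrary law. The successive gaps are i.i.d. with law $\mu$ and independent of that point.
* **Stationary.** The process is a.s. nonempty and its law is translation invariant. Under its Palm law, the gaps on both sides of $0$ are i.i.d. with law $\mu$.
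* **$\mathbb Z$-stationary.** The same holds, with $\xi\subset\mathbb Z$ and integer translations.

In the last two cases the Palm law is
$$\mathbb P^0(\mathcal A)=\frac1I\,\mathbb E\sum_{x\in\xi\cap[0,1)}\mathbf 1\{\xi-x\in\mathcal A\},\qquad I=\mathbb E\,|\xi\cap[0,1)| . \tag{2}$$
On $\mathbb Z$ this is the law conditioned on $0\in\xi$.

**Theorem 1.** *Start from a renewal process whose interval law $\mu_1$ on $[1,\infty)$ has Laplace transform $g$. At the beginning of epoch $n$, the configuration is a renewal process of the same type, with an interval law $\mu_n$ on $[d_n,\infty)$.*

*Suppose that the limit*
$$c=\lim_{s\downarrow0}\frac{-s\,g'(s)}{1-g(s)} \tag{3}$$
*exists, and let $X_n$ have law $\mu_n$. If $c=0$, then $X_n/d_n\to\infty$ in probability. If $c>0$, then $X_n/d_n$ converges weakly to the probability law on $[1,\infty)$ with Laplace transform*
$$g_\infty(s)=\frac{e^{cE_1(s)}-1}{e^{cE_1(s)}+q},\qquad E_1(s)=\int_1^\infty\frac{e^{-sy}}y\,dy . \tag{4}$$

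Necessarily $c\in[0,1]$, because $0\le ue^{-u}\le1-e^{-u}$ for $u\ge0$.

This is the main theorem of Faggionato, Roberto and Toninelli [FRT, Theorem 2.12]. Their case (i) is $q=0$. Their case (ii), $\lambda_\ell+\lambda_r=\gamma\lambda_a$, is $q=1/(1+\gamma)$. They write (4) as $\mathcal R(\kappa E_1(s))$, where
$$\kappa=\frac c{1+q},\qquad \mathcal R(x)=\frac{e^{(1+q)x}-1}{e^{(1+q)x}+q}. \tag{5}$$
They also assume that the rates are bounded and continuous, which we do not need.

### Previous work

The limit laws were first computed for particular models in the physics literature [DGY, BDG, SE]. For a related mean-field equation, Gallay and Mielke [GM] found a transform that turns the evolution into the truncation of a fixed measure. Menon, Niethammer and Pego [MNP] used it to characterize the domains of attraction of that equation's self-similar solutions. The function $F$ in Section 4 is the Gallay–Mielke transform.

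For the spatial process, Faggionato, Martinelli, Roberto and Toninelli [FMRT] proved the case $q=0$ by a combinatorial analysis of how a domain forms. According to [FRT], that analysis becomes extremely hard with triple merges.

The only proof for general $q$ that I know is the one in [FRT]. It takes the preservation of the renewal property from the argument of [FMRT], and then:

1. proves the Feller property and finds a core for the generator, in the vague topology (§§3, 8, 9);
2. derives and solves differential equations for the interval law (§4);
3. linearizes the resulting recursion using completely monotone functions (§5);
4. applies a Tauberian theorem (§6).

### What is new

The new ingredient is the ring argument of Section 3, which replaces steps 1–3. It treats all $q\in[0,1]$ at once and never computes how a domain forms. It also explains the universality: on a ring, the rates affect which domain acts next, but each action removes one or two points with the same probabilities $1-q$ and $q$.

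The supporting ideas are known, and we prove them in the form we need. Lemma 2 is a pathwise version of the "separation effect" of [FMRT], and Lemma 3 is the renewal property of [FMRT, FRT]. Averaging over rotations is a classical device, used for example by Spitzer [S]. Section 4 shortens step 4 by applying directly the rescaling argument behind Karamata's Tauberian theorem.

Sections 2–4 contain the whole proof of Theorem 1. Beyond basic probability, they use only the continuity theorem for Laplace transforms [F, §XIII.1]:

> If the Laplace transforms of finite measures on $[0,\infty)$ converge at every $t\ge0$ to a finite function that is continuous at $0$, then the measures converge weakly to a measure with that transform.

Section 5 is a supplement. It proves the leftmost-point theorem [FRT, Theorem 2.15] under weaker hypotheses. The description of the generator in [FRT] is neither used nor reproved here.

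## 2. One epoch

Fix an epoch, drop its index, and write $[a,b)$ for its active range, so that $b\le2a$. Let $\mu$ be a probability law on $[a,\infty)$.

A domain created by merging has length at least $2a\ge b$ and is inactive. So only the initial domains act, each at most once. Give each initial domain, of length $D$, a *clock* $T$ and a *mark* $M\subset\{\ell,r\}$. Given the lengths, all clocks and marks are independent, with the following laws.

* If $D<b$, then $T$ is exponential with rate $\lambda(D)$. The mark is $\{\ell\}$, $\{r\}$ or $\{\ell,r\}$, with probabilities proportional to $\lambda_\ell(D)$, $\lambda_r(D)$, $\lambda_a(D)$.
* If $D\ge b$, then $T$ is exponential with rate $1$ and $M=\varnothing$.

The dynamics of the epoch is then the following rule.

> At its time $T$, a domain *fires* if neither of its endpoints has been erased earlier. When it fires, it erases the endpoints named in its mark.

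This is the graphical construction of [FRT, §8], keeping only the first attempt of each active domain.

Let $\Delta_i=(D_i,T_i,M_i)$ be i.i.d. domains with $D_i\sim\mu$, and put $S_k=D_1+\dots+D_k$. We lay them end to end, with $\Delta_i$ between points $x_{i-1}$ and $x_i$, to form a finite or infinite *row*. A row with no domains is a single point. Gluing $x_k$ to $x_0$ in the row $\Delta_1,\dots,\Delta_k$ gives a *ring*.

The clocks are a.s. distinct. Any $j$ specified clocks are in a specified order with probability $1/j!$, so a.s. there is no infinite decreasing run of clocks in either direction. Whether a domain fires is determined by its neighbours with earlier clocks. Hence, in any row or ring, the rule determines the set of firing domains uniquely, by a recursion that terminates.

**Lemma 2 (cutting).** *Cut a row or ring at a finite set $C$ of its points, leaving a copy of each cut point on each side. Run the resulting rows separately, with the same clocks and marks. Then all points of $C$ survive in the original system if and only if all their copies survive in the cut system. In that case the same domains fire in both systems.*

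*Proof.* The rules of the two systems differ only in the effect of erasing a point of $C$ or a copy of one. If the firing set of either system erases no such point, it therefore obeys the rule of the other system too. By uniqueness, it is the firing set of both. ∎

Call a row of $k\ge1$ domains a *block* if, when it is run alone, its survivors are exactly its two ends. Define
$$\tilde\mu(B)=\sum_{k\ge1}\mathbb P(\Delta_1,\dots,\Delta_k\text{ form a block},\ S_k\in B). \tag{6}$$
A block is either a single inactive domain or contains at least two domains. So $\tilde\mu$ is carried by $[b,\infty)$.

**Lemma 3 (renewal).** *The measure $\tilde\mu$ is a probability. The survivors of a renewal process with interval law $\mu$ form a renewal process of the same type with interval law $\tilde\mu$.*

*Proof.* **There are infinitely many survivors.** Fix a mark $M_*$ of positive probability. With positive probability, six consecutive domains all have mark $M_*$, and the second and fifth have earlier clocks than the other four. The second and fifth then fire.

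The middle point of the six can be erased only by the third domain, if $r\in M_*$, or by the fourth, if $\ell\in M_*$. In the first case the second domain has already erased an endpoint of the third. In the second case the fifth has already erased an endpoint of the fourth. So the middle point survives. A.s. this pattern occurs in infinitely many disjoint groups of six.

**Right renewal.** Take $x_0=0$; the general case is an independent translate. Let $K_0<K_1<\cdots$ be the indices of the survivors. By Lemma 2, the event $\{K_0=k_0,\dots,K_j=k_j\}$ is the intersection of the following independent events:

* $x_{k_0}$ is the only survivor of the row $\Delta_1,\dots,\Delta_{k_0}$;
* for each $i=1,\dots,j$, the row from $x_{k_{i-1}}$ to $x_{k_i}$ is a block;
* $x_{k_j}$ survives in the row $\Delta_{k_j+1},\Delta_{k_j+2},\dots$.

The last event has a probability $\rho$ that does not depend on $k_j$. Put
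$$\alpha(B)=\sum_{k\ge0}\mathbb P(x_k\text{ is the only survivor of }\Delta_1,\dots,\Delta_k,\ S_k\in B).$$
Summing over $k_0<\dots<k_j$ gives
$$\mathbb P\big(x_{K_0}\in B_0,\ x_{K_i}-x_{K_{i-1}}\in B_i\text{ for }1\le i\le j\big)=\rho\,\alpha(B_0)\prod_{i=1}^j\tilde\mu(B_i). \tag{7}$$
Taking total masses with $j=0$ and $j=1$ shows that $\rho>0$ and that $\rho\alpha$ and $\tilde\mu$ are probabilities. Thus (7) proves the claim for this type.

**The stationary types.** Under $\mathbb P^0$ we have a two-sided i.i.d. row with $x_0=0$. By Lemma 2, the origin survives exactly when it survives in each of the two independent half-rows. Apply (7) with $B_0=\{0\}$, and its mirror image. Given that $0$ survives, the gaps between survivors on both sides are i.i.d. with law $\tilde\mu$.

By (2), a translation invariant event of Palm probability one also holds a.s. under the stationary law. So the set $\tilde\xi$ of survivors is a.s. well defined and nonempty. The dynamics commutes with translations. Hence $\tilde\xi$ is stationary, respectively $\mathbb Z$-stationary, and (2) gives
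$$\mathbb E\sum_{x\in\tilde\xi\cap[0,1)}\mathbf 1\{\tilde\xi-x\in\mathcal A\}=I\,\mathbb P^0(0\in\tilde\xi,\ \tilde\xi\in\mathcal A).$$
The Palm law of $\tilde\xi$ is therefore the conditional law just identified. ∎

## 3. The ring identity

Define nonnegative weights
$$w_k=\frac{1-(-q)^k}{1+q}\quad(k\ge1),\qquad w_0=0 .$$
They satisfy
$$w_1=1,\qquad w_k=(1-q)\,w_{k-1}+q\,w_{k-2}\quad(k\ge2). \tag{8}$$
Writing $\mu^{*k}$ for the $k$-fold convolution, put
$$m_\mu=\sum_{k\ge1}\frac{w_k}{k}\,\mu^{*k}.$$

**Proposition 4.** *The measure $m_{\tilde\mu}$ is the restriction of $m_\mu$ to $[b,\infty)$.*

*Proof.* Run the epoch on the ring of $k$ i.i.d. domains, which has circumference $S_k$. Let $N_k$ be its number of survivors.

**Rotation.** Let $0=k_0<k_1<\dots<k_j=k$. By Lemma 2, the survivors of the ring are exactly $x_{k_0},\dots,x_{k_{j-1}}$ if and only if the $j$ arcs between these points are blocks. The arcs are independent. Summing over $k_1,\dots,k_j$ and using (6), we get
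$$\tilde\mu^{*j}(B)=\sum_{k\ge1}\mathbb P(x_0\text{ survives in the }k\text{-ring},\ N_k=j,\ S_k\in B).$$
The law of the ring is invariant under cyclic relabelling, which leaves $N_k$ and $S_k$ unchanged. We may therefore average over the $k$ choices of the point $x_0$. Since $j$ of them survive,
$$\frac1j\,\tilde\mu^{*j}(B)=\sum_{k\ge1}\frac1k\,\mathbb P(N_k=j,\ S_k\in B). \tag{9}$$

**Martingale.** We claim that
$$\mathbb E\,[\,w_{N_k}\mid D_1,\dots,D_k\,]=w_k\,\mathbf 1\{S_k\ge b\}. \tag{10}$$
For $k=1$ the ring has one point, which survives exactly when $D_1\ge b$. This gives (10).

For $k\ge2$ we have $S_k\ge2a\ge b$. Condition on all lengths and clocks, and reveal the marks in the order of the clocks. Whether a domain fires depends only on the earlier marks. Suppose an active domain fires when $i$ points remain. Its two endpoints are distinct and present, so $i\ge2$. By (1), it leaves $i-1$ points with probability $1-q$ and $i-2$ points with probability $q$. All other steps erase nothing. By (8), $w$ evaluated at the current number of points is a martingale over these $k$ steps. This proves (10).

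**Conclusion.** Multiply (9) by $w_j$ and sum over $j\ge1$. All terms are nonnegative and $w_0=0$, so
$$m_{\tilde\mu}(B)=\sum_{k\ge1}\frac1k\,\mathbb E\,[\,w_{N_k};\,S_k\in B\,]=\sum_{k\ge1}\frac{w_k}k\,\mu^{*k}\big(B\cap[b,\infty)\big).\qquad∎$$

## 4. Proof of Theorem 1

The renewal assertion follows from Lemma 3 by induction, with $\mu_{n+1}=\tilde\mu_n$. Put $m=m_{\mu_1}$. By Proposition 4, $m_{\mu_n}$ is the restriction of $m$ to $[d_n,\infty)$.

Let $g_n$ be the Laplace transform of $\mu_n$, and set
$$F(z)=\sum_{k\ge1}\frac{w_k}kz^k=\frac1{1+q}\log\frac{1+qz}{1-z},\qquad 0\le z<1 .$$
Taking the Laplace transform of $m_{\mu_n}$ gives the exact formula
$$F(g_n(s))=\int_{[d_n,\infty)}e^{-sx}\,m(dx),\qquad s>0. \tag{11}$$
Differentiate the case $n=1$ and use (3). As $u\downarrow0$,
$$u\int xe^{-ux}\,m(dx)=\frac{-u\,g'(u)}{(1-g(u))(1+qg(u))}\longrightarrow\frac c{1+q}=\kappa . \tag{12}$$

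Fix $s>0$. Let $\tau_n$ be the image of the finite measure $(x/d_n)\,e^{-sx/d_n}\,m(dx)$ under $x\mapsto x/d_n$. By (12) with $u=(s+t)/d_n$, the Laplace transform of $\tau_n$ at any $t\ge0$ tends to $\kappa/(s+t)$. By the continuity theorem, $\tau_n$ converges weakly to $\kappa e^{-sy}\,dy$. This limit has no atoms, so
$$\int f\,d\tau_n\longrightarrow\kappa\int_0^\infty f(y)\,e^{-sy}\,dy \tag{13}$$
for every bounded $f$ with finitely many discontinuities.

Take $f(y)=y^{-1}\mathbf 1\{y\ge1\}$. By (11), the convergence (13) then reads
$$F\big(g_n(s/d_n)\big)\longrightarrow\kappa E_1(s).$$
The inverse of $F$ is the continuous function $\mathcal R$ in (5). Therefore
$$\mathbb E\,e^{-sX_n/d_n}\longrightarrow\mathcal R(\kappa E_1(s))=g_\infty(s),\qquad s>0 .$$

If $c=0$, the limit is $0$, so $X_n/d_n\to\infty$ in probability. If $c>0$, then $g_\infty(0+)=1$, because $E_1(0+)=\infty$. The continuity theorem gives weak convergence to a probability law with transform $g_\infty$. This law is carried by $[1,\infty)$, since $X_n\ge d_n$. ∎

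## 5. Supplement: the leftmost point

**Theorem 5.** *Start from a right renewal process and assume (1) and (3), with $c>0$ or $q=0$. Suppose that $\lambda^{(n)}_\ell+\lambda^{(n)}_a=\theta\lambda^{(n)}$ for all $n$ and some constant $\theta$. Let $Y_n$ be the leftmost point at the beginning of epoch $n$. Then $Y_n/d_n$ converges weakly to the law on $[0,\infty)$ with Laplace transform*
$$\frac{1+q\,g_\infty(s)}{1+q}\,\exp\Big(-\theta\kappa\int_0^1\frac{1-e^{-sy}}y\,dy\Big). \tag{14}$$

Theorem 2.15 of [FRT] consists of two special cases. The first is $q=0$ and $\theta=1/(1+\gamma)$. The second is $q=\theta=1$, under hypotheses that include a finite mean, so that $c=1$. In the second case, let $\bar\gamma$ be Euler's constant. The classical identity $\int_0^1(1-e^{-sy})\,dy/y=E_1(s)+\log s+\bar\gamma$ turns (14) into their expression
$$\frac{e^{-\bar\gamma/2}}2\sqrt{\frac{1-\tanh^2(E_1(s)/2)}{s}} .$$
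Theorem 5 also allows any fixed mixture of the three moves, and allows infinite means when triple merges occur.

The proof uses the parity of a monotone run of clocks, as in Gerin's treatment of dimer parking [G].

*Proof.* Consider one epoch, in the notation of Section 2, and fix $s>0$. By (7), the displacement of the leftmost point has law $\rho\alpha$. It is independent of the starting position. Let $G$, $\tilde G$ and $A$ be the Laplace transforms at $s$ of $\mu$, $\tilde\mu$ and $\alpha$. Put
$$H=\int_{[a,b)}e^{-sx}\mu(dx)=\int_{[a,b)}e^{-sx}m_\mu(dx).$$
The two integrals agree because $b\le2a$ and $w_1=1$. Proposition 4 gives $F(\tilde G)=F(G)-H$, that is,
$$\frac{1-\tilde G}{1-G}=\frac{1+q\tilde G}{1+qG}\,e^{(1+q)H}. \tag{15}$$

We compute in two ways the sum
$$V=\sum_{k\ge0}\mathbb E\,[\,e^{-sS_k};\ x_k\text{ survives in the row }\Delta_1,\dots,\Delta_k\,].$$
First, cutting at all survivors splits such a row into a row counted by $\alpha$, followed by zero or more blocks. Thus $V=A/(1-\tilde G)$ by Lemma 2.

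Second, let $J$ be the largest $j\in\{0,\dots,k\}$ such that the last $j$ domains all have $r$ in their marks and have clocks increasing from left to right. If $J=0$, nothing can erase $x_k$. If $J\ge1$, the first domain of this run fires. Indeed, its right neighbour, if any, has a later clock, and by maximality its left neighbour, if any, has a later clock or lacks $r$ in its mark. So the second domain of the run does not fire, the third does, and so on.

Hence $x_k$ survives exactly when $J$ is even. This event has indicator $\sum_{j=0}^k(-1)^j\mathbf 1\{J\ge j\}$.

An active domain has $r$ in its mark with probability $\beta=1+q-\theta$, whatever its length. By exchangeability of the last $j$ domains,
$$\mathbb E\,[\,e^{-sS_k};\,J\ge j\,]=G^{k-j}\,\frac{(\beta H)^j}{j!}.$$
Summing the absolutely convergent double series gives $V=e^{-\beta H}/(1-G)$. Comparing the two expressions for $V$ and using (15), we obtain
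$$A=\frac{1+q\tilde G}{1+qG}\,e^{\theta H}.$$
Since $\rho\alpha$ is a probability, letting $s\downarrow0$ gives $\rho=e^{-\theta m_\mu([a,b))}$.

Now multiply the transforms $\rho A$ over the epochs $1,\dots,n-1$. The product telescopes to
$$\mathbb E\,e^{-s(Y_n-Y_1)}=\frac{1+qg_n(s)}{1+qg(s)}\exp\Big(-\theta\int_{[1,d_n)}(1-e^{-sx})\,m(dx)\Big).$$
Replace $s$ by $s/d_n$. By Section 4, the prefactor tends to $(1+qg_\infty(s))/(1+q)$. By (13) with $f(y)=y^{-1}(e^{sy}-1)\mathbf 1\{0<y<1\}$, the integral tends to $\kappa\int_0^1(1-e^{-sy})\,dy/y$.

The limit is therefore (14). It tends to $1$ as $s\downarrow0$ when $c>0$ or $q=0$. Since $Y_1/d_n\to0$, the continuity theorem completes the proof. ∎
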